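\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\jv}{\langle v\rangle}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}
\title[Cercignani-Lampis boundary with arbitrary wall temperature]{The Boltzmann equation with Cercignani-Lampis boundary and arbitrary wall temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

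\begin{abstract}
We prove local well-posedness of the cutoff Boltzmann equation in a bounded domain with the Cercignani-Lampis boundary condition, for every measurable wall temperature bounded away from zero and infinity. The result covers all accommodation coefficients $0<r_\perp\le1$, $0\le r_\parallel\le2$, and all Gaussian weights up to the Maxwellian of the highest wall temperature. It fails beyond this weight, and it can fail when $r_\perp=0$. For all non-singular coefficients we also construct global solutions that converge exponentially to a steady state, in two regimes: a sufficiently rarefied gas with arbitrary wall temperature, and a gas of arbitrary density near equilibrium with a nearly isothermal wall. Both hard and soft potentials are allowed.
\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega\subset\R^3$ be a bounded connected $C^2$ domain. The distribution function $F(t,x,v)$ of a dilute gas in $\Omega$ obeys the Boltzmann equation
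\begin{equation}\label{BE}
\partial_tF+v\cdot\nabla_xF=Q(F,F),\qquad F|_{t=0}=F_0 .
\end{equation}
Here $Q(F_1,F_2)=Q_+(F_1,F_2)-\nu(F_1)F_2$, where
\[
Q_+(F_1,F_2)=\iint_{\R^3\times\mathbb S^2}B\,F_1(u')F_2(v')\,d\omega du,\qquad
\nu(F_1)=\iint_{\R^3\times\mathbb S^2}B\,F_1(u)\,d\omega du,
\]
$v'=v+[(u-v)\cdot\omega]\omega$ and $u'=u+v-v'$. The collision kernel is
\[
B=|v-u|^\kappa q_0\Big(\frac{v-u}{|v-u|}\cdot\omega\Big),\qquad -3<\kappa\le1,\qquad 0\le q_0(z)\le C|z| .
\]

Let $n(x)$ be the outward normal. At a boundary point we write $v_\perp=n(x)\cdot v$ and $v_\parallel=v-v_\perp n(x)$, and we set $\gamma_\pm=\{(x,v)\in\partial\Omega\times\R^3:\pm v_\perp>0\}$. The Cercignani-Lampis (C-L) boundary condition \cite{CL} is
\begin{equation}\label{BC}
F(t,x,v)=\cR F(t,x,v):=\int_{u_\perp>0}\bk(u,v)F(t,x,u)\,u_\perp du\quad\text{on }\gamma_-,
\end{equation}
\[
\begin{split}
\bk(u,v)={}&\frac1{2\pi T_wr_\parallel(2-r_\parallel)}\exp\Big(-\frac{|v_\parallel-(1-r_\parallel)u_\parallel|^2}{2T_wr_\parallel(2-r_\parallel)}\Big)\\
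&\times\frac1{T_wr_\perp}\exp\Big(-\frac{v_\perp^2+(1-r_\perp)u_\perp^2}{2T_wr_\perp}\Big)I_0\Big(\frac{\sqrt{1-r_\perp}\,u_\perp v_\perp}{T_wr_\perp}\Big),
\end{split}
\]
with $I_0(y)=\pi^{-1}\int_0^\pi e^{y\cos\varphi}d\varphi$. We call the accommodation coefficients \emph{non-singular} if $0<r_\perp\le1$ and $0<r_\parallel<2$. Diffuse reflection is the case $r_\perp=r_\parallel=1$. At the remaining endpoints the corresponding factor is replaced by its Dirac limit: $v_\parallel=(1-r_\parallel)u_\parallel$ if $r_\parallel\in\{0,2\}$, and $v_\perp=-u_\perp$ if $r_\perp=0$. The wall temperature $T_w(x)$ is any measurable function with
\begin{equation}\label{Tw}
0<T_m:=\essinf T_w\le \esssup T_w=:T_M<\infty .
\end{equation}

\begin{definition}
A solution on $[0,t_0]$ is a function with $|F|\le Ce^{-c|v|^2}$ for some $C,c>0$, which is absolutely continuous and satisfies the equation along almost every characteristic, and whose values at the endpoints of characteristics satisfy the initial and boundary conditions almost everywhere. A steady solution is one that does not depend on $t$.
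\end{definition}

\subsection{Main result}
Besides Gaussians we use the weights
\begin{equation}\label{W}
W(v)=\jv^{-\beta}e^{-a|v|^2},\qquad \beta\ge1,\qquad \jv=\sqrt{1+|v|^2},
\end{equation}
and the norm $\|G\|_W=\|G/W\|_\infty$.

\begin{theorem}\label{thm:local}
Assume \eqref{Tw} and
\[
0<r_\perp\le1,\qquad 0\le r_\parallel\le2,\qquad 0<a\le\frac1{2T_M}.
\]
There are $C,\Lambda>0$, and for each $A>0$ a time $t_\infty>0$, with the following property. If $0\le F_0\le Ae^{-a|v|^2}$, then \eqref{BE}, \eqref{BC} has a unique solution on $[0,t_\infty]$, and
\begin{equation}\label{localbound}
0\le F(t,x,v)\le CAe^{-(a-\Lambda t)|v|^2}.
\end{equation}
Two such solutions satisfy $|F-\tilde F|\le C\|e^{a|v|^2}(F_0-\tilde F_0)\|_\infty e^{-(a-\Lambda t)|v|^2}$.

If the coefficients are non-singular and $a<\frac1{2T_M}$, then $\Lambda>0$ may be prescribed arbitrarily. In this case the weight \eqref{W} is propagated without loss: if $0\le F_0\le AW$, then $F\le CAW$ on $[0,t_\infty]$, where $C$ and $t_\infty$ now also depend on $\beta$.
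\end{theorem}

\begin{remark}
The closest earlier result is Theorem 1 of Chen \cite{Chen}. It gives \eqref{localbound} with $\Lambda=1$ for non-singular coefficients and $\frac1{4T_M}<a<\frac1{2T_M}$, under the additional hypothesis
\begin{equation}\label{old}
\frac{T_m}{T_M}>\max\Big(\frac{1-r_\parallel}{2-r_\parallel},\frac{\sqrt{1-r_\perp}-(1-r_\perp)}{r_\perp}\Big).
\end{equation}
In the notation of that paper, $a=\theta+\frac1{4T_M}$. The hypothesis \eqref{old} is retained in the later regularity theory \cite{Chen2}; see also \cite{CKL} for the Vlasov-Poisson-Boltzmann system. Theorem \ref{thm:local} removes it.
\end{remark}

Neither of the two remaining restrictions can be dropped.

\begin{theorem}\label{thm:sharp}
Let $F_0=e^{-a|v|^2}$ with $a>0$.

\textup{(i)} Let $0<r_\perp\le1$, $0\le r_\parallel\le2$ and $a>\frac1{2T_M}$. There is $a'<a$ such that no non-negative solution satisfies $F\le Ce^{-a'|v|^2}$ on $[0,t_0]$, for any $C,t_0>0$. In particular \eqref{localbound} fails.

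\textup{(ii)} Let $(r_\perp,r_\parallel)=(0,1)$. There are a bounded convex $C^2$ domain and a wall temperature satisfying \eqref{Tw} for which there is no non-negative solution on any interval $[0,t_0]$, $t_0>0$.
\end{theorem}

\subsection{Global and steady solutions}
For the next two theorems the coefficients are non-singular but otherwise arbitrary, $-3<\kappa\le1$, and $q_0>0$ almost everywhere. The mass of $G$ is $\m(G)=\iint_{\Omega\times\R^3}G\,dxdv$. The first theorem requires nothing of the wall temperature beyond \eqref{Tw}.

\begin{theorem}\label{thm:rare}
Assume \eqref{Tw} and $0<a<\frac1{2T_M}$. For every $A>0$ there are $\e_0,c,C>0$ with the following property. If $F_0\ge0$ has mass $\m>0$ and
\begin{equation}\label{small}
\|F_0\|_W\le\min(\e_0,A\m),
\end{equation}
then the solution is global and non-negative, and
\[
\|F(t)-F_\m\|_W\le C\m e^{-c\m t}.
\]
Here $F_\m\ge0$ is a steady solution of mass $\m$ with $\|F_\m\|_W\le C\m$, and it depends on $F_0$ only through $\m$. If $\kappa>-1$, then $\e_0$ can be chosen independent of $A$.
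\end{theorem}

Thus every fixed datum of Theorem \ref{thm:local} gives a global solution once $Q$ is divided by a sufficiently large Knudsen number. The second theorem allows any density.

\begin{theorem}\label{thm:iso}
Let $\mu=\rho_0e^{-|v|^2/(2T_0)}$ with $\rho_0,T_0>0$, and let $0<a<\frac1{2T_0}$. There are $\delta_0,\e_0,\lambda,C>0$ with the following property. If $\delta:=\|T_w-T_0\|_\infty\le\delta_0$, there is a steady solution $F_s\ge0$ with $\m(F_s)=\m(\mu)$ and $\|F_s-\mu\|_W\le C\delta$. Every $F_0\ge0$ with $\m(F_0)=\m(\mu)$ and $\|F_0-\mu\|_W\le\e_0$ gives a global non-negative solution, and
\[
\|F(t)-F_s\|_W\le Ce^{-\lambda t}\|F_0-F_s\|_W .
\]
\end{theorem}

In both theorems the convergence shows that no other steady solution of the same mass satisfies the conditions imposed on $F_0$.

\begin{remark}
In \cite{Chen} global and steady solutions are obtained near a Maxwellian when $T_w$ is nearly constant and $(r_\perp,r_\parallel)$ is close to $(1,1)$. General coefficients are left open there (Remark 3 of that paper), and Theorem \ref{thm:iso} answers this question. For isothermal convex domains, global solutions for a class of scattering kernels go back to Guiraud \cite{Gui}. For diffuse and Maxwell walls at constant or nearly constant temperature we refer to \cite{G,EGKM,BG,DHWZ,Med}, and at large Knudsen number to \cite{KLT,Kuo}. Large temperature variations with the C-L condition were treated by Bernou for free transport and for linear kinetic equations in $L^1$ \cite{B1,B2}. To our knowledge Theorem \ref{thm:rare} is new even for diffuse reflection.
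\end{remark}

\begin{remark}
We obtain no global result when the mass and the temperature variation are both large, or when the coefficients are singular. The temperature in Theorem \ref{thm:sharp}(ii) is discontinuous, and we do not decide the case $r_\perp=0$ for smooth $T_w$. The constants in Theorem \ref{thm:iso} depend on $r_\perp,r_\parallel$ and are not explicit.
\end{remark}

\subsection{Difficulty and proof strategy}
One reflection can multiply a weighted $L^\infty$ norm by a large constant, and a trajectory can be reflected arbitrarily often in a short time. In \cite{Chen} these reflections are followed one by one, and \eqref{old} is used to control long runs of large velocities. We construct a supersolution instead. We multiply the Gaussian by a function of $n(x)\cdot v$ that is much smaller on non-grazing outgoing velocities than on incoming ones. Grazing velocities carry little flux, so $\cR$ contracts the modified weight whatever the temperature. The price is a zeroth order term in the transport equation. Upper solutions for the Boltzmann equation go back to \cite{KS}, and weights modified by $n(x)\cdot v$ are used for the Maxwell condition in \cite{CM}.

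For large times we bound the incoming trace by the $L^1$ norm, in the spirit of Guo's $L^2$--$L^\infty$ method \cite{G}. For a rarefied gas, conservation of mass then gives a global bound. Convergence follows from a Doeblin lower bound of the type proved for free transport in \cite{B1}. Slow particles rarely reach the wall, and we handle them with a weight that is singular at $v=0$.

Near a Maxwellian, the obstacle identified in \cite{Chen} is that $\cR$ is not a projection. We only need the Darroz\`es-Guiraud inequality \cite{CIP} and its equality case, because the $L^1$--$L^\infty$ estimate already makes the linearized semigroup quasi-compact. Fast particles reach the wall quickly, which is why the decay is exponential for soft potentials too. This effect of confinement was observed in \cite{DD}.

\subsection{Outline}
Section 2 proves Theorems \ref{thm:local} and \ref{thm:sharp}. Section 3 proves Theorems \ref{thm:rare} and \ref{thm:iso}. The estimates for $\cR$ and $Q$ are collected in the appendix, which does not depend on the arguments of the other sections.

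\section{Local well-posedness}
Write $\cT=\partial_t+v\cdot\nabla_x$. We use the iteration $F^0=0$,
\begin{equation}\label{iter}
\cT F^{m+1}+\nu(F^m)F^{m+1}=Q_+(F^m,F^m),\quad F^{m+1}|_{\gamma_-}=\cR F^{m+1},\quad F^{m+1}|_{t=0}=F_0 .
\end{equation}
It is controlled by the following weight.

\begin{proposition}\label{prop:barrier}
Under the assumptions of Theorem \ref{thm:local} there are $\eta\in(0,a/2]$, $C_1>0$ and $\phi\in C^1(\overline\Omega\times\R^3)$ such that $1\le\phi\le C_1$, $|v\cdot\nabla_x\phi|\le C_1|v|^2$, and
\begin{equation}\label{contract}
\cR(\phi w)\le\tfrac12\phi w\quad\text{on }\gamma_-
\end{equation}
for all $w=e^{-a'|v|^2}$ with $a-\eta\le a'\le a$. If the coefficients are non-singular and $a<\frac1{2T_M}$, we can also arrange that $|v\cdot\nabla_x\phi|\le C_1$ and that \eqref{contract} holds for $w=W$.
\end{proposition}

We first fix notation. Let $D$ be the diameter of $\Omega$, $d\gamma=|v_\perp|dSdv$, and
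\[
t_b(x,v)=\inf\{\tau>0:x-\tau v\notin\Omega\}\le D/|v|,\qquad x_b=x-t_bv .
\]
We recall some standard facts (see \cite{CIP,G}). Chords with a tangential endpoint form a null set. The map $(x,v)\mapsto(x_b,v)$ from $\gamma_+$ to $\gamma_-$ preserves $d\gamma$. The map $(\tau,x,v)\mapsto(x-\tau v,v)$, for $(x,v)\in\gamma_+$ and $0<\tau<t_b$, carries $d\tau d\gamma$ to $dxdv$. Hence Green's formula holds for solutions, and a bound by a weight holds for the traces as well. For $x\in\partial\Omega$ put
\begin{equation}\label{VN}
\cV_N=\cV_N(x)=\{u:\ |u|\le N,\ u_\perp\ge1/N\}.
\end{equation}
The interior ball condition gives $t_b\ge c_\Omega u_\perp/|u|^2$ on $\gamma_+$, so
\begin{equation}\label{tb}
\tau_N:=c_\Omega N^{-3}\le t_b(x,u)\le DN\qquad\text{for }u\in\cV_N(x).
\end{equation}
We will repeatedly use the linear problem
\begin{equation}\label{L}
\cT G+\sigma G=g,\qquad G|_{\gamma_-}=\cR G+b,\qquad G|_{t=0}=G_0,
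\end{equation}
where always $|\sigma(t,x,v)|\le C\jv$.

\begin{lemma}\label{lem:comp}
Let $\sigma\ge0$. Let $\Phi$ be $C^1$ in $(t,x)$ on $[0,t_0]\times\overline\Omega$, with $0\le\Phi\le Ce^{-c|v|^2}$ and
\[
(\cT+\sigma)\Phi\ge|g|,\qquad \Phi|_{\gamma_-}\ge\cR\Phi+|b|,\qquad \Phi(0)\ge|G_0| .
\]
Then \eqref{L} has a unique solution, and $|G|\le\Phi$. If $g,b,G_0\ge0$, then $G\ge0$.
\end{lemma}

\begin{proof}
Suppose first that the data are non-negative. Let $G^0=0$, and let $G^{j+1}$ solve the equation with incoming value $\cR G^j+b$. Integration along characteristics gives $0\le G^j\le G^{j+1}\le\Phi$, and the monotone limit is a solution. For general data we solve with the positive and negative parts separately. The sum of the two solutions is the one constructed from $|g|,|b|,|G_0|$, so their difference is bounded by $\Phi$.

If $G$ is the difference of two solutions, Green's formula and \eqref{flux} give
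\[
\|G(t)\|_{1}+\int_0^t\!\!\int_{\gamma_+}|G|\,d\gamma\le\int_0^t\!\!\int_{\gamma_-}|\cR G|\,d\gamma\le\int_0^t\!\!\int_{\gamma_+}|G|\,d\gamma<\infty ,
\]
where $\|\cdot\|_1$ is the norm of $L^1(\Omega\times\R^3)$. Thus $G=0$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:barrier}}]
Extend $n$ to a $C^1$ field on $\overline\Omega$. Take a smooth $\psi:\R\to[\e,1]$ that equals $1$ on $(-\infty,0]$ and $\e$ on $[1/N,\infty)$. Set $\phi=\e^{-1}\psi(n(x)\cdot v)$ and $\eta=a/2$. Then $\e\phi=1$ on $\gamma_-$ and $\e\phi\le\e+\one_{u_\perp<1/N}$ on $\gamma_+$. By \eqref{graze},
\[
\cR(\phi w)\le C(\e+N^{-2})\phi w\quad\text{on }\gamma_-,
\]
with $C$ independent of $\e$, $N$ and $a'$. This gives \eqref{contract} for small $\e$ and large $N$. Also $|v\cdot\nabla_x\phi|\le C_{\e,N}|v|^2$.

For the last assertion take $\eta$ from Lemma \ref{lem:cool} and set $\phi=\e^{-1}\psi(\chi(v)\,n(x)\cdot v)$, where $\chi\in C_c^\infty$, $0\le\chi\le1$, and $\chi=1$ for $|v|\le N$. Now $v\cdot\nabla_x\phi$ is bounded, and $\e\phi\le\e+\one_{\cV_N^c}$ on $\gamma_+$. All the weights in question lie between $ce^{-(a+\eta)|v|^2}$ and $e^{-(a-\eta)|v|^2}$. Hence \eqref{cool} gives $\cR(\phi w)\le C(\e+\e_N)\phi w$ with $\e_N\to0$.
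\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:local}}]
Let $\Lambda=C_1+1$, or let $\Lambda>0$ be arbitrary when $|v\cdot\nabla_x\phi|\le C_1$. Put
\[
\Phi=Ae^{Lt}\phi\,e^{-(a-\Lambda t)|v|^2},\qquad t_\infty=\min(1/L,\eta/\Lambda).
\]
In the two cases $\cT\Phi/\Phi$ is at least $L+|v|^2$ and $L-C_1+\Lambda|v|^2$ respectively. A Gaussian $w$ satisfies $Q_+(w,w)=\nu(w)w$. Therefore $Q_+(\Phi,\Phi)+\nu(\Phi)\Phi\le CA\jv\Phi$ on $[0,t_\infty]$, with $C$ independent of $L$. We fix $L$ so large that
\begin{equation}\label{super}
Q_+(\Phi,\Phi)+\nu(\Phi)\Phi\le\tfrac14\cT\Phi .
\end{equation}

\emph{Existence.} By \eqref{contract}, \eqref{super} and Lemma \ref{lem:comp}, the sequence \eqref{iter} is well defined and $0\le F^m\le\Phi$. The difference $H^m=F^{m+1}-F^m$, $m\ge1$, has zero initial value and satisfies
\[
\cT H^m+\nu(F^m)H^m=Q_+(F^m,H^{m-1})+Q_+(H^{m-1},F^{m-1})-\nu(H^{m-1})F^m .
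\]
If $|H^{m-1}|\le h\Phi$, the right side is bounded by $\frac h2\cT\Phi$, and Lemma \ref{lem:comp} gives $|H^m|\le\frac h2\Phi$. So $F^m/\Phi$ converges uniformly, together with its traces. The limit of $F^m$ is a solution satisfying \eqref{localbound}.

\emph{Stability and uniqueness.} Let $\tilde F$ be a solution with $|\tilde F|\le\Phi$. Then $H=F-\tilde F$ solves
\begin{equation}\label{diff}
\cT H+\nu(F)H=Q_+(F,H)+Q_+(H,\tilde F)-\nu(H)\tilde F .
\end{equation}
Let $h=\|H/\Phi\|_\infty$ and $h_0=\|H(0)/\Phi(0)\|_\infty$. Lemma \ref{lem:comp} gives $h\le\max(h_0,h/2)$, so $h\le h_0$. This is the stability estimate. Now let $\tilde F$ be any solution with datum $F_0$, of either sign. After decreasing $a$ and increasing $A$, both $F$ and $|\tilde F|$ are bounded by $Ae^{-a|v|^2}$ throughout. The same estimate then gives $F=\tilde F$ on successive intervals of fixed length.

\emph{The weight $W$.} Let $F_0\le AW$ and $\Psi=Ae^{Lt}\phi W$. By \eqref{Q1}, after increasing $L$ we have $Q_+(\Psi,\Psi)\le CA\Psi\le(L-C_1)\Psi\le\cT\Psi$ for $t\le1/L$. Lemma \ref{lem:comp} gives $F^m\le\Psi$ for every $m$, hence $F\le\Psi$.
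\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:sharp}}]
A non-negative solution satisfies $\cT F\ge-C\jv F$. This is the only way in which the equation is used.

(i) For almost every $(t,x,v)\in[0,t_0]\times\gamma_-$ we have $F\ge\cR(\one_{t_b>t}e^{-Ct\langle u\rangle}F_0)$. The right side increases to $\cR F_0$ as $t\downarrow0$. So $F\le Ce^{-a'|v|^2}$ implies $\cR F_0\le Ce^{-a'|v|^2}$. Since $2aT_M>1$ and $r_\perp>0$, there is $\xi>1$ such that $\xi_\perp\ge\xi$ in \eqref{gauss} on a set of positive surface measure. If $a/\xi<a'<a$, we get a contradiction as $|v_\perp|\to\infty$.

(ii) The boundary condition now reads
\begin{equation}\label{BC01}
F|_{\gamma_-}=\frac{e^{-|v_\parallel|^2/(2T_w)}}{2\pi T_w}\rho(t,x,|v_\perp|),\qquad \rho(t,x,u_\perp)=\int_{\R^2}F(t,x,u)\,du_\parallel .
\end{equation}
For a solution, $\rho$ is bounded. We build a wall on which every second reflection doubles a lower bound for $\rho$.

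\textbf{Step 1. The wall.} We will choose $M$ large and then $q$ small. In the $(x_1,x_2)$-plane take a convex polygonal line with vertices $P_1,P_2,\dots$, such that the side $S_k=[P_k,P_{k+1}]$ has length $q^k$ and the exterior angle at $P_k$ is $q^{2k}$. Round off the corner at $P_k$ within distance $q^{k+3}$ of $P_k$, with curvature $O(q^{k-3})$. Since this tends to zero, the resulting arc is part of a closed convex $C^2$ curve. Let $\Omega$ be a bounded convex $C^2$ domain whose boundary agrees with the cylinder over this curve for $|x_3|<1$.

On the face $S_k\times(-1,1)$, write the distance to the edge over $P_{k+1}$ as $q^{k+3}d$, and the normal speed as $q^{2k+2}p$. Let $E_k$ be the part of this face where $\frac1{4M}\le d\le2M$. It is flat for small $q$. Define
\[
T_w=d^{-2}\ \text{ on }E_k\text{ for odd }k,\qquad T_w=1\ \text{ elsewhere}.
\]

\textbf{Step 2. One flight.} Let $x\in E_k$, $k\ge2$. Let $u$ have normal component $q^{2k+2}p$, component $w>0$ in the direction from $P_k$ to $P_{k+1}$, and axial component $u_3$. The projection of the backward ray makes the angle $\varphi=\arctan(q^{2k+2}p/w)$ with $S_k$. By the law of sines it meets $S_{k-1}$ at the angle $q^{2k}-\varphi$, at distance
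\[
(q^k-q^{k+3}d)\frac{\sin\varphi}{\sin(q^{2k}-\varphi)}
\]
from $P_k$. Provided the ray stays in $|x_3|<1$, the corresponding quantities at $x_b$ satisfy
\[
d'\sim p/w,\qquad p'\sim w,\qquad w'\sim w,\qquad t_b\sim q^k/w .
\]
Here $\sim$ means that the ratio tends to $1$ as $q\to0$, uniformly in $k$ and in $d,p,w$ in compact subsets of $(0,\infty)$. We use $|u_3|\le4M$ and the ranges
\[
p\in[1,4],\ w\in[2,M]\quad(k\text{ even}),\qquad p\in[1,2M],\ w\in[2,3]\quad(k\text{ odd}).
\]
For small $q$ we then have $t_b\le q^k$, $x_b\in E_{k-1}$, and $p'$ lies in the range assigned to $k-1$. In both cases $w/5\le\sqrt{T_w(x_b)}\le2w$. Hence, with an absolute constant $c>0$,
\begin{equation}\label{gain}
\int_{|u_3|\le4M}\frac{1}{2\pi T_w(x_b)}\exp\Big(-\frac{w'^2+u_3^2}{2T_w(x_b)}\Big)du_3\ge\frac{2c}w .
\end{equation}
Choose $M$ so that $c^2\log\frac32\,\log\frac M2\ge2$, and then fix $q\le\frac19$ small enough.

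\textbf{Step 3. Iteration.} Suppose $F\ge0$ is a solution on $[0,t_0]$. Take $k_0\ge2$ so large that $q^{k_0}\le\min(t_0,\frac1{8M})$ and that, for the velocities above, $F$ decreases by at most a factor $2$ along a flight of duration $q^{k_0}$. Let $t_k=\sum_{k_0<j\le k}q^j\le q^{k_0}/8$. For $k\ge k_0$ let $\rho_k$ be the essential infimum of $\rho$ over
\[
t_k<t<q^{k_0}/4,\qquad x\in E_k,\qquad |x_3|<\tfrac12-4Mt_k,
\]
and over the range of $p$ assigned to $k$. For $k=k_0$ the backward rays with $w\in[2,3]$ and $|u_3|\le1$ reach time zero before they reach the wall. So $\rho_{k_0}>0$. For $k>k_0$, \eqref{BC01} and \eqref{gain} give $\rho_k\ge c\rho_{k-1}\int dw/w$, the integral being over the range of $w$ assigned to $k$. Therefore $\rho_{k+2}\ge2\rho_k$, and $\rho$ is unbounded. This is a contradiction.
\end{proof}

\section{Steady problem and dynamical stability}
In this section the coefficients are non-singular, $q_0>0$ almost everywhere, and $0<a<\frac1{2T_M}$. Fix $s\in(0,1]$ with $2s<3+\kappa$, taking $s=1$ if $\kappa>-1$. Put
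\begin{equation}\label{Wstar}
W_*=(1+|v|^{-s})W,\qquad \|G\|_*=\|G/W_*\|_\infty\le\|G\|_W .
\end{equation}

\subsection{The $L^1$--$L^\infty$ estimate}
Let $G$ solve \eqref{L} on $[0,t_0]$ with $b=0$ and $\sigma\ge-|v|/D$. Along any part of a chord, $\exp(-\int\sigma)\le e$. Define $Z$ by integration along characteristics from
\[
\cT Z+\sigma Z=|g|,\qquad Z|_{\gamma_-}=0,\qquad Z|_{t=0}=|G_0| .
\]
With $G$ extended by zero to negative times,
\begin{equation}\label{ray}
|G(t,x,v)|\le e|G(t-\tau,x-\tau v,v)|+Z(t,x,v),\qquad 0<\tau\le t_b(x,v).
\end{equation}
Suppose that $|g|\le M\jv W$ and that $\sigma+|v|/D\ge\lambda>0$ for $t\ge t_*$. Let $\ell=1+t_*+1/\lambda$. The time integral of the damping factor along a backward ray is then at most $e\min(D/|v|,\ell)$. Considering $|v|\le1$ and $|v|\ge1$ separately, we obtain
\begin{equation}\label{Z}
\|Z(t)\|_W\le e\|G_0\|_W+CM\ell,\qquad \|Z(t)\|_*\le e\|G_0\|_W+CM\ell^{1-s}.
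\end{equation}
With all suprema over $0\le t\le t_0$, we write
\begin{gather*}
X=\sup\|G(t)\|_*,\qquad Y=\sup\|G(t)\|_1,\\
X_-=\esssup_{[0,t_0]\times\gamma_-}\frac{|G|}W,\qquad J_N=\esssup_{[0,t_0]\times\partial\Omega}\int_{\cV_N}Z\,du .
\end{gather*}

\begin{proposition}\label{prop:smooth}
Assume $b=0$, $\sigma\ge-|v|/D$ and $X<\infty$. For every $\e>0$ there are $N,C_\e$ such that
\begin{equation}\label{smooth}
X_-\le\e X+C_\e(Y+J_N).
\end{equation}
Consequently, for some $C_0\ge1$,
\begin{equation}\label{L1Linf}
X+X_-\le C_0\big(Y+\sup\|Z(t)\|_*\big).
\end{equation}
The constants do not depend on $t_0$, $\sigma$ or the data.
\end{proposition}

\begin{proof}
Let $j_N(t,x)=\int_{\cV_N}|G|\,du$ for $x\in\partial\Omega$, and let $I\subset[0,t_0]$ be an interval. Average \eqref{ray} over $0<\tau<\tau_N$, and integrate it against $dtd\gamma$ over $t\in I$ and $u\in\cV_N$. Since $d\tau d\gamma=dxdu$ and $u_\perp\ge1/N$,
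\begin{equation}\label{trace}
\int_I\int_{\partial\Omega}j_N\,dSdt\le C_N(1+|I|)(Y+J_N).
\end{equation}
Next use \eqref{ray} with $\tau=t_b$. Apply \eqref{compact} at $(t-t_b,x_b)$ with a parameter $\e'$ and a corresponding $N'\ge N$. This gives
\[
j_N(t,x)\le J_N+C\e'X+C_{\e',N'}\int_{\cV_N}j_{N'}\big(t-t_b(x,u),x_b(x,u)\big)du .
\]
Each $u\in\cV_N$ is the image of $(t_b,x_b)$ under the map $(\tau,y)\mapsto(x-y)/\tau$ defined on $[\tau_N,DN]\times\partial\Omega$. The Jacobian of this map is
\begin{equation}\label{jac}
|n(y)\cdot(x-y)|\,\tau^{-4}\le D\tau_N^{-4}.
\end{equation}
By the area formula and \eqref{trace}, $j_N\le C\e'X+C_{N,\e'}(Y+J_{N'})$ almost everywhere.

Now choose $N$ so that \eqref{compact} gives $X_-\le\frac\e2X+C_\e\esssup j_N$, and then take $\e'$ small. This proves \eqref{smooth}, with $N'$ in place of $N$. Finally $X\le eX_-+\sup\|Z\|_*$ by \eqref{ray}, and $J_N\le C\sup\|Z\|_*$. Taking $\e=1/(2e)$ gives \eqref{L1Linf}.
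\end{proof}

\subsection{Arbitrary wall temperature}
We need the following lower bound. Its first step is the communication property of stochastic billiards \cite{E}, for which we include a short proof.

\begin{lemma}\label{lem:mix}
For every $N\ge2$ there are $t_N,c_N>0$ with the following property. If $G\ge0$ solves \eqref{L} on $[0,t_N]$ with $b=0$, $g\ge0$ and $0\le\sigma\le\jv$, then
\[
G(t_N,x,v)\ge c_N\iint_{\Omega\times\{1/N\le|u|\le N\}}G_0\qquad\text{for a.e. }x\in\Omega,\ 1\le|v|\le2 .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1.} For $x,y\in\partial\Omega$ let $\Pi(x,y)=|n(x)\cdot(x-y)|\,|n(y)\cdot(x-y)|$ if the open segment $(x,y)$ lies in $\Omega$, and $\Pi(x,y)=0$ otherwise. The set $\{\Pi>0\}$ is open and symmetric, and $\Pi$ is continuous on it. By Sard's theorem, applied to the radial projection from $x$, every $x$ has some $y$ with $\Pi(x,y)>0$. Thus being joined by a finite chain of such pairs is an equivalence relation with open classes.

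Suppose there is more than one class. Then $\partial\Omega$ is the disjoint union of nonempty compact sets $\Sigma_1,\Sigma_2$ with $\Pi=0$ on $\Sigma_1\times\Sigma_2$. Since $\Omega$ is connected, some $z\in\Omega$ is equidistant from them. The largest open ball in $\Omega$ centered at $z$ touches both sets, and the chord between two such points of contact has $\Pi>0$. This is a contradiction.

Let $\Pi_i$ be the $i$-th iterate of the kernel $\Pi$ with respect to $dS$. It is lower semicontinuous by Fatou's lemma, and the open sets $\{\Pi_i>0\}$ cover $\partial\Omega\times\partial\Omega$. By compactness, $\sum_{i\le i_0}\Pi_i\ge c>0$ for some $i_0$.

\textbf{Step 2.} Below, $c>0$ may depend on $N$. Put $j(t,x)=\int_{u_\perp>0,|u|\le N}G\,u_\perp du$. By Lemma \ref{lem:wall}, $G|_{\gamma_-}\ge cj$ for $|v|\le N$. Every ray with $1/N\le|u|\le N$ reaches the wall by time $DN$, so
\[
\mathcal J:=\int_0^{DN}\!\!\int_{\partial\Omega}j\,dSdt\ge c\iint_{\Omega\times\{1/N\le|u|\le N\}}G_0 .
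\]
In the integral defining $j(t,x)$, keep only $u=(x-y)/\tau$ with $\Pi(x,y)>0$ and $D<\tau<t$. Then $|u|\le1$, and $u_\perp du=\Pi(x,y)\tau^{-5}dS(y)d\tau$ as in \eqref{jac}. With $p(\tau)=ce^{-2\tau}\tau^{-5}\one_{\tau>D}$ we get the case $i=1$ of
\[
j(t,x)\ge\int_0^tp^{*i}(\tau)\int_{\partial\Omega}\Pi_i(x,y)j(t-\tau,y)\,dS(y)d\tau ,
\]
and the other cases follow by iteration. The convolution power $p^{*i}$ is continuous and positive on $(iD,\infty)$. Set $t_N=(N+i_0+2)D$. Summing over $i\le i_0$ gives $j\ge c\mathcal J$ on $[t_N-D,t_N]\times\partial\Omega$. For $1\le|v|\le2$ we have $t_b\le D$, and so $G(t_N,x,v)\ge cj(t_N-t_b,x_b)\ge c\mathcal J$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:rare}}]
Let $\e=\|F_0\|_W\le1$, so that $\e/A\le\m\le\|W\|_1\e$. In this proof constants depend on $A$ only when they carry the subscript $A$. Put
\[
\theta_N=\iint_{\Omega\times\{|v|\notin[1/N,N]\}}W_*\,dxdv,\qquad M_0=C_0(\|W\|_1+5),
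\]
and note that $\theta_N\to0$. Mass is conserved, by \eqref{flux} and $\int Q(F,F)dv=0$.

\textbf{Step 1. Global existence.} Suppose that $F\ge0$ exists on $[0,t_0]$, is bounded in $\|\cdot\|_W$, and satisfies
\begin{equation}\label{boot}
\|F(t)\|_*\le M_0\e .
\end{equation}
By \eqref{Q2}, $\nu(F)\le C\e\jv\le\jv$ for small $\e$. Choose $N$ with $M_0A\theta_N\le\frac12$. Then at each time at least half of the mass lies in $1/N\le|v|\le N$. Lemma \ref{lem:mix} gives $F\ge c_A\e$ for $1\le|v|\le2$ and $t_A\le t\le t_0$. This bounds $\nu(F)$ from below for $|v|\le1$. After decreasing $c_A$, we get for all $v$
\begin{equation}\label{lower}
\nu(F)+|v|/D\ge2\lambda\quad\text{for }t_A\le t\le t_0,\qquad \lambda:=c_A\e\le\e .
\end{equation}
Let $\ell=1+t_A+1/\lambda\le C_A/\e$ and
\[
\vartheta:=\e\ell^{1-s}\le C_A^{1-s}\e^s .
\]
All our smallness conditions will be that $\e$ and $\vartheta$ lie below constants independent of $A$. They hold for $\e\le\e_0(A)$, and $\e_0$ does not depend on $A$ if $s=1$.

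Apply \eqref{Z} to $G=F$, with $\sigma=\nu(F)$ and $g=Q_+(F,F)\le C\e^2\jv W$. It gives $\|Z\|_*\le(e+C\vartheta)\e\le4\e$ and $\|Z\|_W\le C_A\e$. Then \eqref{L1Linf} gives $X_-\le M_0\e$, and \eqref{ray} gives
\begin{equation}\label{FW}
\|F(t)\|_W\le C_A\e\quad\text{on }[0,t_0].
\end{equation}
By Theorem \ref{thm:local} the solution extends to $[0,t_0+h]$, with $h>0$ independent of $t_0$. On the added interval $Q_+(F,F)\le C_A\e^2W$ by \eqref{Q1}. After decreasing $h$, again independently of $t_0$, we have $\|Z\|_*\le5\e$ on $[0,t_0+h]$. Now \eqref{L1Linf} gives \eqref{boot} on $[0,t_0+h]$. By induction from $t_0=0$, the solution is global and \eqref{boot}--\eqref{FW} hold for all times.

\textbf{Step 2. Comparison with a reference solution.} Let $\tilde F$ be the solution with datum $\m W/\|W\|_1$. Step 1 applies to it with $A=1/\|W\|_1$, so $\|\tilde F(t)\|_W\le C\m\le C\e$. For $h\ge0$ put
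\[
G(t)=e^{\lambda t}\big(F(t_A+t)-\tilde F(t_A+t+h)\big).
\]
This function has mass zero. By \eqref{diff} it solves \eqref{L} with $b=0$ and $\sigma=\nu(F)-\lambda$. By \eqref{lower} and \eqref{Q2}, on any interval $[0,t_0]$,
\[
\sigma+|v|/D\ge\lambda,\qquad |g|\le C\e X\jv W,\qquad \|G_0\|_W\le C_A\e .
\]
Thus \eqref{Z} and \eqref{L1Linf} give $X\le C_0Y+C_A\e+C\vartheta X$. For small $\vartheta$,
\begin{equation}\label{XY}
X\le2C_0Y+C_A\e .
\end{equation}

\textbf{Step 3. Contraction in $L^1$.} Fix a new $N$, independent of $A$, with $16C_0\theta_N\le1$. Let $P(t)$ be the solution operator of \eqref{L} with $\sigma=g=b=0$. It is defined for all $t$ by Lemma \ref{lem:comp} with $\Phi$ a multiple of $e^{C_1t}\phi W$, and it preserves positivity and mass. Let $H$ have mass zero. Each of its positive and negative parts has mass at least $\frac12\|H\|_1-\theta_N\|H\|_*$ in $1/N\le|v|\le N$. Lemma \ref{lem:mix} gives their images under $P(t_N)$ a common lower bound, which cancels in the difference. So for some $c_1\in(0,1)$,
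\[
\|P(t_N)H\|_1\le(1-c_1)\|H\|_1+2c_1\theta_N\|H\|_* .
\]
We have $\|\cT G\|_1=\|g-\sigma G\|_1\le C\e X$. Green's formula gives
\[
\|G(t+\tau)-P(\tau)G(t)\|_1\le Ct_N\e X,\qquad 0\le\tau\le t_N .
\]
Hence $\|G(t)\|_1\le2\m+Ct_N\e X$ for $t\le t_N$, and $\|G(t)\|_1\le(1-c_1)Y+(2c_1\theta_N+Ct_N\e)X$ for $t\ge t_N$. For small $\e$ it follows that
\[
Y\le2\m+\Big(2\theta_N+\frac{Ct_N\e}{c_1}\Big)X\le2\m+\frac X{4C_0}.
\]
With \eqref{XY} this gives $X+Y\le C_A\e$, uniformly in $t_0$ and $h$. Then \eqref{Z} gives $\|Z\|_W\le C_A\e+C\e\ell X\le C_A\e$. By \eqref{L1Linf} and \eqref{ray}, $\|G(t)\|_W\le C_A\e$. Together with \eqref{FW}, we have proved
\begin{equation}\label{conv}
\|F(t)-\tilde F(t+h)\|_W\le C_A\m e^{-c_A\m t},\qquad t,h\ge0 .
\end{equation}

\textbf{Step 4. The steady solution.} Taking $F=\tilde F$ in \eqref{conv} shows that $\tilde F(t)$ converges in $\|\cdot\|_W$ to some $F_\m\ge0$, of mass $\m$ and with $\|F_\m\|_W\le C\m$. The translates $\tilde F(\cdot+h)$ converge to $F_\m$ uniformly in time, together with their traces. So $F_\m$ is a steady solution. Letting $h\to\infty$ in \eqref{conv} completes the proof.
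\end{proof}

\subsection{Nearly isothermal wall}
Let $\mu$ be as in Theorem \ref{thm:iso}, and let $\cR_0$ be the operator $\cR$ with $T_w\equiv T_0$. By \eqref{gauss}, $\cR_0\mu=\mu$. Put
\begin{equation}\label{K}
\nu_0=\nu(\mu),\qquad KG=Q_+(\mu,G)+Q_+(G,\mu)-\nu(G)\mu .
\end{equation}
The function $\nu_0$ is comparable to $\jv^\kappa$. We use the linearized $H$-theorem \cite{CIP}: $\int(\nu_0G-KG)G\mu^{-1}dv\ge0$, and equality holds exactly when $G/\mu\in\mathrm{span}\{1,v_1,v_2,v_3,|v|^2\}$, in which case $KG=\nu_0G$. Consider
\begin{equation}\label{LL}
\cT G+\nu_0G=KG+g,\qquad G|_{\gamma_-}=\cR_0G+b,\qquad G|_{t=0}=G_0,
\end{equation}
and measure the sources by $[g,b](t)=\|g(t)/(1+\nu_0)\|_W+\|b(t)\|_W$.

Let $\Phi=e^{Lt}\phi W$, so that $(\cT+\nu_0)\Phi\ge(L-C_1+\nu_0)\Phi$. For large $L$, Lemma \ref{lem:comp} and \eqref{K1} show that iteration on the term $KG$ is a contraction for the norm $\|G/\Phi\|_\infty$. Thus \eqref{LL} has a unique solution that is locally bounded in $\|\cdot\|_W$, and
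\begin{equation}\label{growth}
\|G(t)\|_W\le Ce^{Lt}\Big(\|G_0\|_W+\sup_{[0,t]}[g,b]\Big).
\end{equation}

\begin{proposition}\label{prop:lin}
Let $0<a<\frac1{2T_0}$. There are $\lambda_0,C>0$ such that, for $0\le\lambda\le\lambda_0$ and all $t_0>0$, the solution of \eqref{LL} satisfies
\begin{equation}\label{lin}
\sup_{[0,t_0]}e^{\lambda t}\|G(t)\|_W\le C\|G_0\|_W+C\sup_{[0,t_0]}e^{\lambda t}\big([g,b](t)+|\m(G(t))|\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $S(t)$ be the solution operator for $g=b=0$ on $\cX=\{G:\|G\|_W<\infty\}$. It conserves mass and fixes $\mu$. Let $\cX_0$ be the subspace of mass zero. Choose $\lambda_1>0$ with $\nu_0+|v|/D\ge2\lambda_1$.

\textbf{Step 1. Reduction to $L^1$.} The function $G=e^{\lambda_1t}S(t)G_0$ solves \eqref{L} with $\sigma=\nu_0-\lambda_1$ and $g=KG$. Put $X_W=\sup_{[0,t_0]}\|G\|_W\ge X$ and $\varrho(t,x)=\int|G|dv$. Call a quantity \emph{controlled} if, for every $\e>0$, it is at most $\e X_W+C_\e(Y+\|G_0\|_W)$ almost everywhere, with $C_\e$ independent of $t_0$ and $G_0$.

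For fixed $N$, the integral $\int_{1/N\le|u|\le N}Z(t,x,u)du$ is controlled, both in $\Omega$ and on $\partial\Omega$. Indeed,
\[
Z(t,x,u)\le e\|G_0\|_W+e\int_0^{\min(t,t_b)}|KG|(t-\tau,x-\tau u,u)\,d\tau,\qquad t_b\le DN .
\]
The part $\tau<\e'$ contributes at most $C\e'X_W$ by \eqref{K1}. On the rest we use \eqref{K2} and
\[
\int_{\{x-\tau u\in\Omega\}}\varrho(t-\tau,x-\tau u)\,du\le\tau^{-3}Y .
\]
By \eqref{smooth}, $X_-$ is therefore controlled. So is $\varrho$: the velocities with $|v|\notin[1/N,N]$ contribute $o(1)X_W$ as $N\to\infty$, and \eqref{ray} handles the others. By \eqref{K2}, $|KG|/(\jv W)$ is controlled. By \eqref{Z} and \eqref{ray}, $X_W$ itself is controlled. Taking $\e=\frac12$, we obtain
\begin{equation}\label{DF}
\|S(t)G_0\|_W\le Ce^{-\lambda_1t}\|G_0\|_W+C\sup_{\tau\le t}\|S(\tau)G_0\|_1 .
\end{equation}

\textbf{Step 2. Quasi-compactness for $a>\frac1{4T_0}$.} In this range $\cX\subset\cH:=L^2(\mu^{-1}dxdv)\subset L^1$. By the Cauchy-Schwarz inequality,
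\begin{equation}\label{DG}
(\cR_0G)^2\le\cR_0\mu\;\cR_0(G^2/\mu)=\mu\,\cR_0(G^2/\mu).
\end{equation}
Since $\bk>0$, equality requires that $G/\mu$ be independent of the outgoing velocity. By \eqref{flux}, \eqref{DG} gives $\int_{\gamma_-}G^2\mu^{-1}d\gamma\le\int_{\gamma_+}G^2\mu^{-1}d\gamma$. With the $H$-theorem, this shows that $\|S(t)G_0\|_\cH$ is non-increasing. Thus \eqref{DF} becomes
\begin{equation}\label{DF2}
\|S(t)G\|_W\le\theta\|G\|_W+C\|G\|_\cH,\qquad \theta=Ce^{-\lambda_1t}.
\end{equation}

We use the Hahn-Banach-Kantorovich theorem \cite[Chapter 1]{AB}: a bounded linear map from a subspace of a real normed space into $L^\infty$ extends to the whole space with the same norm. Give $\cX\times\cH$ the norm $\theta\|G\|_W+C\|H\|_\cH$, and extend the map $(G,G)\mapsto S(t)G$ from the diagonal. We obtain
\[
S(t)=U_1+U_2,\qquad \|U_1\|_{\cX\to\cX}\le\theta,\qquad \|U_2\|_{\cH\to\cX}\le C .
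\]
For a finite orthonormal family $(f_i)$ in $\cH$, testing a countable dense set of unit linear combinations gives $\sum_i|U_2f_i|^2\le C^2W^2$ almost everywhere. Since $W\in\cH$, the operator $U_2$ is Hilbert-Schmidt on $\cH$. Hence $U_2^2$ is compact on $\cX$. Also $\|S(2t)-U_2^2\|_{\cX\to\cX}\le\theta^2+C\theta<1$ for large $t$. Fix such a $t$ and put $t_1=2t$. Then $S(t_1)$ has essential spectral radius less than $1$, and so does its restriction to $\cX_0$.

\textbf{Step 3. Decay for $a>\frac1{4T_0}$.} Suppose $S(t_1)G_0=zG_0$ with $|z|\ge1$ and $G_0$ in the complexification of $\cX_0$. Then $\|S(t)G_0\|_\cH$ is constant. Let $G$ be the real or the imaginary part of $S(t)G_0$, and let $f=G/\mu$. Both the collisional and the boundary dissipation of $G$ vanish. So $f$ is a polynomial in $v$, $\cT f=0$, and the trace of $f$ does not depend on $v$. That trace is bounded, because $|G|\le CW$ by \eqref{DF2}. Following characteristics back to the wall, we see that $f(t,x,v)$ is bounded for $|v|>D/t$. Hence the polynomial is constant in $v$. Now $\cT f=0$ and the connectedness of $\Omega$ make $f$ a constant, which is zero because the mass is zero.

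Thus $S(t_1)$ has spectral radius less than $1$ on $\cX_0$, and
\begin{equation}\label{decay}
\|S(t)\|_{\cX_0\to\cX_0}\to0\quad\text{as }t\to\infty .
\end{equation}

\textbf{Step 4. From \eqref{decay} to \eqref{lin}.} This step is valid for any $a$. Since $\cX=\cX_0\oplus\R\mu$, \eqref{decay} gives $t_2>0$ with $\|S(t_2)G\|_W\le\frac14\|G\|_W+C|\m(G)|$. By linearity and \eqref{growth}, a solution of \eqref{LL} satisfies
\[
\|G(t+t_2)\|_W\le\tfrac14\|G(t)\|_W+C|\m(G(t))|+C\sup_{[t,t+t_2]}[g,b].
\]
Together with \eqref{growth} on $[0,t_2]$, this gives \eqref{lin} with $e^{\lambda_0t_2}=2$.

\textbf{Step 5. The range $a\le\frac1{4T_0}$.} We use a splitting as in \cite{GMM}. For $G_0\in\cX_0$ let
\[
\cT G^1+\nu_0G^1=\one_{|v|>N}KG^1,\qquad G^1|_{\gamma_-}=\cR_0(\one_{\cV_N^c}G^1),\qquad G^1(0)=G_0 .
\]
This problem is solved in the same way as \eqref{LL}. By \eqref{cool}, \eqref{K1}, \eqref{ray} and \eqref{Z}, the number $X_1=\sup_{[0,t_0]}e^{\lambda_1t}\|G^1\|_W$ satisfies $X_1\le e\|G_0\|_W+C(\e_N+1/N)X_1$. Fix $N$ large, so that $X_1\le C\|G_0\|_W$.

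The remainder $G^2=S(t)G_0-G^1$ solves \eqref{LL} with zero datum, $g=\one_{|v|\le N}KG^1$ and $b=\cR_0(\one_{\cV_N}G^1)$. By \eqref{K1} and \eqref{kbound}, both sources are bounded by $Ce^{-\lambda_1t}\|G_0\|_W\mu$. Also $\m(G^2)=-\m(G^1)$. Apply \eqref{lin} to $G^2$ with the exponent $\frac3{8T_0}$ in place of $a$. It gives $\|G^2(t)\|_W\le Ce^{-\lambda t}\|G_0\|_W$ for some $\lambda>0$. So \eqref{decay} holds, and Step 4 finishes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:iso}}]
Take $\delta_0$ so small that $a<\frac1{2T_M}$ and \eqref{pert} applies. The function $F=\mu+G$ is a solution exactly when $G$ solves \eqref{LL} with
\[
g=Q(G,G),\qquad b=(\cR-\cR_0)(\mu+G).
\]
For any $G$, this $g$ has zero mass and this $b$ has zero flux. By \eqref{Q1} and \eqref{pert},
\begin{gather*}
[g,b]\le C\|G\|_W^2+C\delta(1+\|G\|_W),\\
[g-\tilde g,b-\tilde b]\le C(\|G\|_W+\|\tilde G\|_W+\delta)\|G-\tilde G\|_W ,
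\end{gather*}
where $\tilde g,\tilde b$ are the sources built from $\tilde G$. For small $\e_0$ and $\delta_0$, \eqref{lin} with $\lambda=0$ and the contraction principle give a global solution with
\[
\sup_t\|G(t)\|_W\le C(\|G_0\|_W+\delta).
\]
Uniqueness in Theorem \ref{thm:local} holds among solutions of either sign. Applying that theorem on successive intervals of fixed length gives $F\ge0$.

For two solutions with the mass of $\mu$ that stay within $C(\e_0+\delta_0)$ of $\mu$, \eqref{lin} with $\lambda=\lambda_0$ gives
\begin{equation}\label{two}
\|F(t)-\tilde F(t)\|_W\le Ce^{-\lambda_0t}\|F_0-\tilde F_0\|_W .
\end{equation}
Apply \eqref{two} to the solution with datum $\mu$ and its time translates. As in Step 4 of the proof of Theorem \ref{thm:rare}, this solution converges to a steady solution $F_s\ge0$, and $\|F_s-\mu\|_W\le C\delta$. Finally take $\tilde F=F_s$ in \eqref{two}.
\end{proof}

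\section{Appendix}
The identities \eqref{flux} and \eqref{gauss} are known; see \cite[Lemmas 9 and 10]{Chen}. We derive them from the Gaussian representation of the C-L kernel \cite{Lord}.

\begin{lemma}\label{lem:wall}
Let $0<r_\perp\le1$, $0\le r_\parallel\le2$ and $a>0$. Then
\begin{gather}
\int_{v_\perp<0}\cR G\,|v_\perp|dv=\int_{u_\perp>0}G\,u_\perp du,\label{flux}\\
\cR e^{-a|\cdot|^2}=\frac1{\xi_\parallel\xi_\perp}\exp\Big(-\frac{a|v_\parallel|^2}{\xi_\parallel}-\frac{av_\perp^2}{\xi_\perp}\Big),\label{gauss}
\end{gather}
where $\xi_\parallel=(1-r_\parallel)^2+2aT_wr_\parallel(2-r_\parallel)$ and $\xi_\perp=1-r_\perp+2aT_wr_\perp$. For $w=e^{-a|v|^2}$ and $N\ge1$,
\begin{equation}\label{graze}
\cR w\le Cw,\qquad \cR(\one_{u_\perp<1/N}w)\le CN^{-2}w,
\end{equation}
uniformly for $a$ in compact subsets of $(0,\frac1{2T_M}]$. If the coefficients are non-singular, then
\begin{equation}\label{kbound}
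\bk(u,v)\le Ce^{(|u|^2-|v|^2)/(2T_w)},
\end{equation}
and $\bk(u,v)\ge c_N>0$ for $|u|,|v|\le N$.
\end{lemma}

\begin{proof}
Regard a function on a half space of velocities as a function of $V=(V_1,V_2)\in\R^2\times\R^2$ that is radial in $V_2$, with $V_1=v_\parallel$ and $|V_2|=|v_\perp|$. Then $dV$ corresponds to $2\pi|v_\perp|dv$. Put $\alpha_1=1-r_\parallel$ and $\alpha_2=\sqrt{1-r_\perp}$. Polar coordinates in $U_2$ show that
\[
\cR G(V)=\int_{\R^4}k_1k_2\,G(U)\,dU,\qquad k_j=\frac1{2\pi T_w(1-\alpha_j^2)}\exp\Big(-\frac{|V_j-\alpha_jU_j|^2}{2T_w(1-\alpha_j^2)}\Big),
\]
with $k_1=\delta(V_1-\alpha_1U_1)$ if $\alpha_1=\pm1$. Each $k_j$ has integral one in $V_j$, which is \eqref{flux}. It maps a centered Gaussian of variance $\frac1{2a}$ to one with the same mass and variance $\frac{\alpha_j^2}{2a}+(1-\alpha_j^2)T_w$, which is \eqref{gauss}.

If $2aT_M\le1$, then $\xi_\parallel,\xi_\perp\in[2aT_m,1]$. This gives the first bound in \eqref{graze}, and it bounds the tangential factor in the second. For $|\alpha_j|<1$, the identity
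\[
|V_j-\alpha_jU_j|^2-|U_j-\alpha_jV_j|^2=(1-\alpha_j^2)(|V_j|^2-|U_j|^2)
\]
gives $k_j\le Ce^{(|U_j|^2-|V_j|^2)/(2T_w)}$. This proves \eqref{kbound}. It also gives
\[
\int_{|U_2|<1/N}k_2\,dU_2\le CN^{-2}e^{-|V_2|^2/(2T_M)},
\]
which completes \eqref{graze}. The lower bound for $\bk$ follows from $I_0\ge1$.
\end{proof}

In the next two lemmas $W$, $\cV_N$ and $W_*$ are as in \eqref{W}, \eqref{VN} and \eqref{Wstar}.

\begin{lemma}\label{lem:cool}
Let the coefficients be non-singular and $0<a<\frac1{2T_M}$. There are $\eta\in(0,a/4)$ and numbers $\e_N\to0$ such that $\bar w=(1+|u|^{-1})e^{-(a-\eta)|u|^2}$ satisfies
\begin{equation}\label{cool}
\cR\bar w\le Ce^{-(a+\eta)|v|^2},\qquad \cR(\one_{\cV_N^c}\bar w)\le\e_Ne^{-(a+\eta)|v|^2}.
\end{equation}
For every $\e>0$ and all sufficiently large $N$,
\begin{equation}\label{compact}
|\cR G|\le W\Big(\e\esssup_{u_\perp>0}\frac{|G|}{W_*}+C_N\int_{\cV_N}|G|\,du\Big).
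\end{equation}
Finally, let $\cR_0$ be the operator with $T_w\equiv T_0$. If $a<\frac1{2T_0}$ and $\delta=\|T_w-T_0\|_\infty$ is small, then
\begin{equation}\label{pert}
|(\cR-\cR_0)G|\le C\delta\|G\|_WW .
\end{equation}
\end{lemma}

\begin{proof}
For exponents at most $a$, both $\xi_\parallel$ and $\xi_\perp$ are bounded by a constant $\xi<1$. Choose $\eta$ with $a+\eta\le\min\big(\frac{a-2\eta}\xi,\frac1{2T_M}\big)$. By \eqref{gauss}, $\cR e^{-(a-2\eta)|\cdot|^2}\le Ce^{-(a+\eta)|v|^2}$. So the region $|u|>M\ge1$ contributes at most $Ce^{-\eta M^2}e^{-(a+\eta)|v|^2}$ to $\cR\bar w$. The function $u_\perp\bar w$ is bounded. By \eqref{kbound}, a set $E\subset\{|u|\le M\}$ therefore contributes at most $C_M|E|e^{-(a+\eta)|v|^2}$. For $N\ge M$, the set $\{|u|\le M,\ u_\perp>0\}\setminus\cV_N$ has measure $O(M^2/N)$. Choosing first $M$ and then $N$ proves \eqref{cool}.

Since $W_*\le2\bar w$ and $e^{-(a+\eta)|v|^2}\le CW$, \eqref{compact} follows from \eqref{cool} and \eqref{kbound}.

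For \eqref{pert}, fix $T_1\in(T_0,\frac1{2a})$. At temperature $T$ we have $k_1k_2=cT^{-2}e^{-\mathcal Q/T}$, where $c$ and $\mathcal Q(U,V)\ge0$ do not depend on $T$. For $T$ near $T_0$, its $T$-derivative is bounded by $Ce^{-\mathcal Q/T_1}$. Hence $|(\cR-\cR_0)G|\le C\delta\,\cR_1|G|$, where $\cR_1$ is the operator at temperature $T_1$. Now apply \eqref{cool} to $\cR_1$.
\end{proof}

\begin{lemma}\label{lem:coll}
Let $a>0$, $\beta\ge1$, $0<s\le1$ and $2s<3+\kappa$. Then
\begin{align}
Q_+(W,W)&\le CW,& \nu(W)&\le C\jv^\kappa,\label{Q1}\\
Q_+(W_*,W_*)&\le C\jv W,& \nu(W_*)&\le C\jv .\label{Q2}
\end{align}
If $a<\frac1{2T_0}$, the operator $K$ in \eqref{K} satisfies, for every $\e>0$,
\begin{gather}
|KG|\le C\|G\|_WW,\label{K1}\\
|KG|\le\jv W\Big(\e\|G\|_W+C_\e\int_{\R^3}|G|\,du\Big).\label{K2}
\end{gather}
\end{lemma}

\begin{proof}
Fix $u,v$ and put $E=(|u|^2+|v|^2)^{1/2}$. Under the measure $|\frac{v-u}{|v-u|}\cdot\omega|d\omega$, the points $u',v'$ are antipodal and uniformly distributed on the sphere with center $\frac{u+v}2$ and radius $\frac{|u-v|}2$. By Newton's theorem, the mean of $1/|v'|$ on this sphere is
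\begin{equation}\label{newton}
\frac2{\max(|u+v|,|u-v|)}\le\frac2E .
\end{equation}
One of $|u'|,|v'|$ is at least $E/\sqrt2$. Since $\beta\ge1$,
\[
W(u')W(v')\le CW(v)e^{-a|u|^2}\big(\langle u'\rangle^{-1}+\langle v'\rangle^{-1}\big).
\]
By \eqref{newton}, the mean of the last factor is at most $C/\jv$. With $\int|v-u|^\kappa e^{-a|u|^2}du\le C\jv^\kappa$, this proves \eqref{Q1}. Similarly
\[
(1+|u'|^{-s})(1+|v'|^{-s})\le C(1+E^{-s})(1+|u'|^{-s}+|v'|^{-s}).
\]
By \eqref{newton} and Jensen's inequality, the mean of the right side is at most $C(1+|u|^{-2s})$. Since $\kappa-2s>-3$, we have $\int|v-u|^\kappa(1+|u|^{-2s})e^{-a|u|^2}du\le C\jv$. This proves \eqref{Q2}.

The bound \eqref{K1} follows from \eqref{Q1} and $\jv\mu\le CW$. It implies \eqref{K2} for $|v|\ge N=C/\e$, so let $|v|\le N$. By the symmetry between $u'$ and $v'$, both gain terms are bounded by
\[
C\iint|v-u|^\kappa\mu(u')|G(v')|\,d\omega du .
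\]
Put $y=v'-v$ and $y'=u'-v\in y^\perp$. Carleman's change of variables \cite{CIP} is $d\omega du=2|y|^{-2}dy'dy$. Hence the region $|y|\ge\e'$, $|u-v|\le1/\e'$ contributes at most $C_{\e'}\int|G|$. On its complement the integrand is bounded by $C_N\|G\|_W|u-v|^\kappa e^{-a|u-v|^2/2}$. By dominated convergence, that part is $o(1)\|G\|_W$ as $\e'\to0$, uniformly for $|v|\le N$. The term $\nu(G)\mu$ is treated in the same way, using the region $\e'\le|u-v|\le1/\e'$. Since $W$ is bounded below for $|v|\le N$, \eqref{K2} follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} C. D. Aliprantis and O. Burkinshaw, \emph{Positive operators}, Springer, 2006.

\bibitem{B1} A. Bernou, \emph{Convergence toward the steady state of a collisionless gas with Cercignani-Lampis boundary condition}, Comm. Partial Differential Equations \textbf{47} (2022); arXiv:2106.06284.

\bibitem{B2} A. Bernou, \emph{Asymptotic behavior of degenerate linear kinetic equations with non-isothermal boundary conditions}, arXiv:2308.01694.

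\bibitem{BG} M. Briant and Y. Guo, \emph{Asymptotic stability of the Boltzmann equation with Maxwell boundary conditions}, J. Differential Equations \textbf{261} (2016); arXiv:1511.01305.

\bibitem{CM} K. Carrapatoso and S. Mischler, \emph{The kinetic Fokker-Planck equation in a domain: ultracontractivity, hypocoercivity and long-time asymptotic behavior}, preprint, 2024.

\bibitem{CIP} C. Cercignani, R. Illner, and M. Pulvirenti, \emph{The mathematical theory of dilute gases}, Applied Mathematical Sciences, vol. 106, Springer, 1994.

\bibitem{CL} C. Cercignani and M. Lampis, \emph{Kinetic models for gas-surface interactions}, Transport Theory Statist. Phys. \textbf{1} (1971), 101--114.

\bibitem{Chen} H. Chen, \emph{Cercignani-Lampis boundary in the Boltzmann theory}, Kinet. Relat. Models \textbf{13} (2020); arXiv:1906.01808.

\bibitem{Chen2} H. Chen, \emph{Regularity of Boltzmann equation with Cercignani-Lampis boundary in convex domain}, arXiv:2105.10052.

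\bibitem{CKL} H. Chen, C. Kim, and Q. Li, \emph{Local well-posedness of Vlasov-Poisson-Boltzmann equation with generalized diffuse boundary condition}, J. Stat. Phys. \textbf{179} (2020).

\bibitem{DD} D. Deng and R. Duan, \emph{Spectral gap formation to kinetic equations with soft potentials in bounded domain}, arXiv:2105.00901.

\bibitem{DHWZ} R. Duan, F. Huang, Y. Wang, and Z. Zhang, \emph{Effects of soft interaction and non-isothermal boundary upon long-time dynamics of rarefied gas}, arXiv:1807.05700.

\bibitem{EGKM} R. Esposito, Y. Guo, C. Kim, and R. Marra, \emph{Non-isothermal boundary in the Boltzmann theory and Fourier law}, Comm. Math. Phys. \textbf{323} (2013), 177--239.

\bibitem{E} S. N. Evans, \emph{Stochastic billiards on general tables}, Ann. Appl. Probab. \textbf{11} (2001), 419--437.

\bibitem{GMM} M. P. Gualdani, S. Mischler, and C. Mouhot, \emph{Factorization of non-symmetric operators and exponential $H$-theorem}, M\'em. Soc. Math. Fr. \textbf{153} (2017).

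\bibitem{Gui} J.-P. Guiraud, \emph{An $H$-theorem for a gas of rigid spheres in a bounded domain}, Th\'eories cin\'etiques classiques et relativistes, CNRS, Paris, 1975, 29--58.

\bibitem{G} Y. Guo, \emph{Decay and continuity of the Boltzmann equation in bounded domains}, Arch. Ration. Mech. Anal. \textbf{197} (2010), 713--809.

\bibitem{KS} S. Kaniel and M. Shinbrot, \emph{The Boltzmann equation. I. Uniqueness and local existence}, Comm. Math. Phys. \textbf{58} (1978), 65--84.

\bibitem{Kuo} H.-W. Kuo, \emph{Equilibrating effect of Maxwell-type boundary condition in highly rarefied gas}, arXiv:1505.02071.

\bibitem{KLT} H.-W. Kuo, T.-P. Liu, and L.-C. Tsai, \emph{Equilibrating effects of boundary and collision in rarefied gases}, Comm. Math. Phys. \textbf{328} (2014), 421--480.

\bibitem{Lord} R. G. Lord, \emph{Some extensions to the Cercignani-Lampis gas-surface scattering kernel}, Phys. Fluids A \textbf{3} (1991), 706--710.

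\bibitem{Med} R. Medina, \emph{The Boltzmann equation with non-isothermal Maxwell boundary conditions}, arXiv:2604.13572.

\end{thebibliography}
\end{document}
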